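\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\jet}{\mathrm j}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Algebraic elements of Cantor sets]{On the algebraic elements of Cantor sets arising in the dynamics of piecewise affine contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J81, 11J85, 37E05}

\begin{abstract}
We prove that the limit set of a piecewise affine contraction of an interval, with constant positive slope and separated branches, contains only finitely many algebraic numbers. The number of branches is arbitrary, and no arithmetical condition is imposed on the slope or on any other parameter. The main step is to show that a field of finite transcendence degree meets only finitely many orbits of the limit set.
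\end{abstract}

\maketitle

\section{Introduction and results}

Mahler \cite{Ma84} asked whether the middle-third Cantor set contains an irrational algebraic number. In connection with this question, Bugeaud, Kim, Laurent and Nogueira \cite{BKLN} found Cantor sets of dynamical origin whose algebraic elements can be determined. Their sets come from maps with two affine branches, whose slope has to satisfy an arithmetical condition. Here we allow any number of branches and arbitrary real parameters.

\begin{definition}
Let $0<\lambda<1$ and $d_0<\dots<d_n$ be real numbers. Put $I=[d_0,d_n)$ and $I_j=[d_{j-1},d_j)$. A map $f:I\to I$ is a \emph{separated piecewise $\lambda$-affine contraction} if
$$
f(x)=\lambda x+b_j\qquad(x\in I_j,\ 1\le j\le n)
$$
for some real numbers $b_j$, and the closures of $f(I_1),\dots,f(I_n)$ are pairwise disjoint. Its \emph{limit set} $C$ is the closure of $\bigcap_{k\ge1}f^k(I)$.
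\end{definition}

The basic example is the contracted rotation $x\mapsto\lambda x+\delta \bmod 1$ of $[0,1)$, where $1-\lambda<\delta<1$. Its rotation number equals a given irrational $\theta$ in $(0,1)$ precisely when
\begin{equation}\label{delta}
\delta=(1-\lambda)\Bigl(1+\sum_{k\ge1}\bigl(\lfloor(k+1)\theta\rfloor-\lfloor k\theta\rfloor\bigr)\lambda^k\Bigr),
\end{equation}
and $C$ is then a Cantor set with endpoints $0$ and $1$; see \cite{LN,BKLN}. Theorem 1 of \cite{BKLN} states that all its other elements are transcendental if $1/\lambda$ is an integer. Luca, Ouaknine and Worrell \cite{LOW} extended this to every algebraic $\lambda$. The related transcendence results of \cite{BL,KLOSW,Ng,SS} also require an algebraic base. Cantor limit sets occur for every $n\ge2$ \cite{CGM}, and the question of their Diophantine nature is raised for $n=3$ in \cite[Remark 2.15]{GHMN}.

\begin{theorem}
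The limit set of any separated piecewise $\lambda$-affine contraction contains only finitely many algebraic numbers.
\end{theorem}

In particular, this holds for the Cantor set of a contracted rotation for every real $\lambda$ in $(0,1)$. The sharper conclusion of \cite{BKLN,LOW} is false in that generality. Indeed, $\delta=f(0)$ lies in $C$, and \eqref{delta} is a non-constant analytic function of $\lambda$, so it is rational for a dense set of slopes. Nor can the number of algebraic elements in Theorem 1 be bounded in terms of $n$ and $\lambda$. If $\theta<1/m$, the contracted rotation satisfies $f^l(0)=\delta(1+\dots+\lambda^{l-1})$ for $l\le m$ by \cite[Lemma 4.1]{BKLN}. For rational $\lambda$, the limit set of $x\mapsto f(\delta x)/\delta$ thus has at least $m$ rational elements.

The inverse of $f$ extends to a continuous map $g$ on $\overline{f(I)}$, and $g(C)\subset C$. We say that $x,x'\in C$ are in the same \emph{orbit} if $g^kx=g^{k'}x'$ for some $k,k'\ge0$. Theorem 1 rests on the following statement.

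\begin{theorem}
Let $C$ be the limit set of a separated piecewise $\lambda$-affine contraction. A subfield of $\R$ of finite transcendence degree over $\Q$ meets only finitely many orbits of $C$.
\end{theorem}

Equivalently, every infinite set of points of $C$ lying in distinct orbits has an infinite algebraically independent subset. For example, let $\lambda$ be any real number in $(0,1)$, let $\theta$ be irrational, and let $\rho$ run through infinitely many distinct classes modulo $\Z+\theta\Z$. By the parametrization of $C$ in \cite[Section 4]{BKLN}, the Sturmian numbers $\sum_{k\ge1}(\lceil\rho+(k+1)\theta\rceil-\lceil\rho+k\theta\rceil)\lambda^k$ generate a field of infinite transcendence degree. The results of \cite{BKLN,LOW} on these numbers concern linear independence, for algebraic $\lambda$.

The proofs do not use the Subspace Theorem. The distance between two close points of $C$ is a sparse power series in $\lambda$, a phenomenon exploited for Sturmian words in \cite{LOW}. If Theorem 2 fails, an auxiliary polynomial in the style of Mahler's method \cite{LvdP} gives approximate algebraic relations between formal versions of these series. By comparing two scales we turn them into linear relations, which a dimension count rules out.

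The argument is ineffective. It is natural to expect both theorems to hold for all piecewise affine contractions of an interval, but we have not been able to remove the separation condition or to allow distinct slopes.

\section{Combinatorial properties of itineraries}

The \emph{address} of $x\in C$ is the word $\omega_0\omega_1\dots$ defined by $g^kx\in\overline{f(I_{\omega_k})}$. Thus $x=\sum_kb_{\omega_k}\lambda^k$. If the longest common prefix of the addresses of $x$ and $x'$ has length $T$, separation gives
\begin{equation}\label{sep}
\lambda^T\ll|x-x'|\ll\lambda^T.
\end{equation}
The first two lemmas are familiar from the theory of piecewise contractions \cite{NP,CGM} and interval exchanges.

\begin{lemma}\label{gaps}
There are points $o_1,\dots,o_r$ in $I$ and positive numbers $\gamma_1,\dots,\gamma_r$ with the following properties. The points $f^k(o_\nu)$, called \emph{atoms of generation $k$}, are distinct and lie outside $C$, and
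\begin{equation}\label{sum}
x'-x=\sum_{x<f^k(o_\nu)<x'}\gamma_\nu\lambda^k\qquad(x<x'\text{ in }C).
\end{equation}
Every point of $C$ is a limit of atoms, and $g$ has finitely many cycles in $C$.
\end{lemma}

\begin{proof}
Put $G=I\setminus f(I)$. The sets $f^k(G)=f^k(I)\setminus f^{k+1}(I)$ are disjoint, so only finitely many points of $G$ have some $d_j$ in their forward orbit. Removing them from the interior of $G$ leaves open intervals $G_\nu$, of lengths $\gamma_\nu$. Pick $o_\nu\in G_\nu$. The \emph{gaps} $f^k(G_\nu)$ are disjoint open intervals which avoid $C$, and their total length is $|G|/(1-\lambda)=|I|$. This proves \eqref{sum} and shows that the gaps are dense.

If $x\in f^k(I)$, then $[x,x+\varepsilon)\subset f^k(I)$ for small $\varepsilon$, and this interval meets a gap of generation at least $k$. Hence $C$ lies in the closure of the set of atoms. Finally, a cycle avoiding the $d_j$ attracts a neighbourhood under $f$, so it attracts one of the $G_\nu$. There are at most $r$ such cycles.
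\end{proof}

Let $F$ be an injective map defined on $n$ disjoint intervals $I_1,\dots,I_n$ of an ordered field, and affine and increasing on each of them. A finite or infinite word $\omega_0\omega_1\dots$ is a \emph{backward itinerary} of $x$ if $F^{-k-1}(x)\in I_{\omega_k}$ for each $k$. For $F=f$, the address of $x\in C$ is a backward itinerary as soon as the $g^kx$ avoid the $d_j$.

\begin{lemma}\label{words}
{\rm (i)} The points having a given finite backward itinerary $W$ form an interval $J_W$, which is non-empty for at most $nk$ words of length $k\ge1$. If a point of $J_W$ returns to $J_W$ at time $q<|W|$, then $W$ has period $q$.

{\rm (ii)} Any interval $J$ can be partitioned into $O(n)$ intervals, on each of which either no point returns to $J$, or all points visit the same sequence of pieces $I_j$ until their first return.
\end{lemma}

\begin{proof}
We have $J_{jW}=F(J_W\cap I_j)$. Two families of $p$ and $n$ disjoint intervals have at most $p+n-1$ non-empty intersections. This gives the count in (i), and the assertion on periods is clear.

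Let $e$ be an endpoint of $J$ or of some $I_j$. By injectivity, at most one $y\in J$ satisfies $F^k(y)=e$ for some $k\ge1$ with $F(y),\dots,F^{k-1}(y)\notin J$. Cut $J$ at all these points $y$ and $e$. The iterates of each remaining interval are intervals containing no endpoint, until they return to $J$ or leave the domain.
\end{proof}

\begin{lemma}\label{windows}
Suppose that an infinite word has a factor $V$ of length at least $2L$, starting at a position at least $L$, with no period $\le L$. Then $L$ distinct words of length $3L$ with no period $\le L$ have occurrences overlapping $V$.
\end{lemma}

\begin{proof}
If two consecutive factors of length $2L$ have least periods at most $L$, these periods are equal, by the theorem of Fine and Wilf applied to their overlap. Hence $V$ has a factor $V'$ of length $2L$ with no period $\le L$. The $L+1$ windows of length $3L$ containing $V'$ have no such period either, and for that reason they are distinct.
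\end{proof}

\section{Small numbers in a field of finite transcendence degree}

To avoid repeated extraction of subsequences, we work in an ultrapower for a non-principal ultrafilter on $\mathbb N$; see \cite{Go}. All polynomials and series are internal. The word \emph{finite} means of standard finite cardinality, and implied constants are standard.

Fix an infinitely large integer $N$. For $B>0$, write
$$
A\preceq B\ \text{ if }A\le N^cB\text{ for some standard }c,\qquad
A\prec B\ \text{ if }N^cA\le B\text{ for all standard }c,
$$
and $A\asymp B$ if $A\preceq B\preceq A$. Call $A$ \emph{moderate} if $|A|\preceq1$. A \emph{scale} is an integer $L\succ1$ with $\log L$ moderate, such as $2^N$. For $Z\in{}^*\CC$ put $\ord Z=\log|Z|/\log\lambda$, and call $Z$ \emph{negligible at scale $L$} if $\ord Z\succ L$. We use three general facts.
\begin{enumerate}
\item[(S1)] A hyperfinite internal set of numbers has a maximum. So an estimate with $\prec$ or $\preceq$ valid for each member holds uniformly.
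\item[(S2)] If $1\le A_i\prec B_j$ for countably many $i,j$, then some integer $L$ satisfies $A_i\prec L\prec B_j$ for all $i,j$. This follows from countable saturation.
\item[(S3)] Given a sequence of internal subsets of a hyperfinite set, each of density at least a standard $c>0$, some element belongs to infinitely many of them. Indeed, their upper limit has Loeb measure at least $c$.
\end{enumerate}

Let $K\subset\R$ be a field of finite transcendence degree $t$ containing $\lambda$, the $b_j$ and the $\gamma_\nu$. Let $L$ be a scale and let $H\ge\log L$ be a standard power of $N$. Denote by $\cR(L,H)$ the ring of numbers $P(\lambda,\xi_1,\dots,\xi_m)$, where $\xi_1,\dots,\xi_m$ is any finite family in $K$ and $P\in{}^*\Z[z^{\pm1},X_1,\dots,X_m]$ has exponents $O(LH)$ in $z$, degree $O(H)$ in the $X_i$, and length $e^{O(H)}$. Here the length is the sum of the moduli of the coefficients. This ring contains $g^kx$ whenever $x\in C\cap K$ and $k=O(LH)$. Put $\cR(L)=\bigcup_H\cR(L,H)$.

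The next lemma plays the role of a criterion for algebraic independence such as \cite{Ph}.

\begin{lemma}\label{count}
{\rm (i)} Given $L$ and $H$, there is a standard integer $c_0\ge1$ such that every $Z\in\cR(L,H)$ with $\ord Z\ge LN^{c_0}$ is negligible at scale $L$.

{\rm (ii)} There is a scale $L$ such that, for every scale $L_0\prec L$, no $Z\in\cR(L_0)$ satisfies $\ord Z\asymp L$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_s$ be non-zero elements of $\cR(L,H)$ with $\ord Z_1\ge LH$ and $\ord Z_{i+1}\ge H^2\ord Z_i$. We claim that $s\le2t+4$.

Fix $q$ with $\lambda^q\le1/3$. The moduli of the numbers $\lambda^{qj}Z_1^{e_1}\cdots Z_s^{e_s}$, for $0\le j<L$ and $0\le e_i<H$, differ pairwise by a factor at least $3$. So their $2^{LH^s}$ subset sums are distinct. These sums lie in $\cR(L,H^2)$, with the same $\xi_i$ and the same implied constants. Now integer polynomials of degree $O(H^2)$ and length $e^{O(H^2)}$ take at most $\exp O(H^{2t+2})$ values at $\xi$. To see this, write the values, with a common denominator, in a basis of $\Q(\xi)$ over a purely transcendental subfield. There are $O(LH^2)$ powers of $\lambda$, whence $LH^s=O(LH^{2t+4})$, as claimed.

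If (i) failed, we could build such chains of any finite length. For (ii), choose a scale $L_1$ and non-zero $Z_1,\dots,Z_s\in\cR(L_1)$ with $L_1\prec\ord Z_1\prec\dots\prec\ord Z_s$, in such a way that $s\ge0$ is maximal. Take $L$ with $L_1\prec L\prec L_1^2$, and $L\prec\ord Z_1$ if $s\ge1$. A counterexample to (ii) would give a longer chain at the scale $\max(L_0,L_1)$.
\end{proof}

We also need a valuation-theoretic substitute for the gradient inequality of \L ojasiewicz. The extension arguments are of a kind usual for valued differential fields \cite{ADH}.

\begin{lemma}\label{euler}
Let $L$ be a scale, $L^*\ge L$, and let $v$ be the valuation of ${}^*\CC$ with ring $\{w:\log|w|\preceq L^*\}$. Let $P_1,\dots,P_s\in{}^*\Z[z]$ have degree $\preceq L$ and moderate logarithmic length. There is a derivation $D:K(P_1(\lambda),\dots,P_s(\lambda))\to{}^*\CC$ such that $D(P_i(\lambda))=P_i'(\lambda)D\lambda$ and, for $w\ne0$,
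\begin{equation}\label{E}
v(Dw/w)>0\ \text{ if }v(w)=0,\qquad v(Dw/w)=0\ \text{ if }v(w)\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the ring of all polynomials satisfying the bounds imposed on the $P_i$. Distinct roots of an integer polynomial of degree $d$ and length $\Lambda$ are at distance at least $(d\Lambda)^{-d}$ \cite{Ma64}. So, among all roots of non-zero members of $\mathcal Z$, at most one, say $\alpha$, satisfies $v(\lambda-\alpha)>0$. By Jensen's formula, a non-zero $P\in\mathcal Z$ has a moderate number of roots with $0<|z|\le\sqrt\lambda$. Factoring $P$, we see that $P(\lambda)$ is $(\lambda-\alpha)^e$ times a unit, where $e$ is the multiplicity of $\alpha$.

Put $E=\Q(\lambda,P_1(\lambda),\dots,P_s(\lambda))$. If $\alpha$ does not exist or equals $\lambda$, then $v$ is trivial on $E$ and we take $D=0$. Otherwise $\lambda$ is transcendental and we take $D=(\lambda-\alpha)\,d/d\lambda$. Then $D(P(\lambda))/P(\lambda)\equiv e$ modulo the maximal ideal. Non-zero moderate integers are units, so \eqref{E} holds on $E$.

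It remains to extend a derivation satisfying \eqref{E} from a countable field $E$ to its algebraic closure and, if $E$ is algebraically closed, to any $E(x)$. Note that \eqref{E} says that the residue of $Dw/w$ is $\chi(v(w))$ for an injective homomorphism $\chi$.

For the algebraic closure we use ramification theory \cite{EP,Ra}. The inertia field $E'$ has the same value group as $E$. Its integers are quotients $A(x)/B(x)$, where $A,B,Q$ are polynomials over the valuation ring of $E$, $Q(x)=0$, and $B(x)Q'(x)$ is a unit. Differentiating $Q(x)=0$ gives $v(Dx)>0$, whence \eqref{E} on $E'$. It follows for radicals over $E'$. As the residue characteristic is zero, every non-zero element algebraic over $E'$ is a sum of such radicals with distinct values, so it satisfies \eqref{E} too.

Now let $E$ be algebraically closed and $x\notin E$. It suffices to control $D(x-a)/(x-a)$ for $a\in E$. Suppose first that $v(x-a)$ has a maximum. After an affine change of $x$, we have $v(x-a)=\min(v(x),v(a))$ for all $a$, and either $v(x)=0$ or $v(x)\notin v(E^\times)$. In the first case put $Dx=0$. In the second put $Dx=cx$, where the residue of $c\in\CC$ is outside the countable $\Q$-vector space $\chi(v(E^\times))$. In both cases \eqref{E} is preserved.

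If there is no maximum, choose $a_1,a_2,\dots$ with $v(x-a_j)$ strictly increasing and cofinal. The conditions $|w-Da_{j+1}|\le|x-a_j|$, for $j<l$, are satisfied by $w=Da_l$. By saturation some $w$ satisfies all of them, and we put $Dx=w$. Given $a$, for large $j$ both $x-a_j$ and its derivative have value greater than $v(x-a)$. So $D(x-a)/(x-a)$ has the same residue as $D(a_j-a)/(a_j-a)$, as required.
\end{proof}

\begin{proposition}\label{few}
Let $x_1,\dots,x_m\in C\cap K$ be such that the points $g^kx_i$, $k\ge0$, are all distinct. Let $L$ be a scale, and arrange the $mL$ points $g^kx_i$, $0\le k<L$, in increasing order. Any internal set of consecutive pairs whose differences are negligible at scale $L$ has at most $rt(t+1)L$ elements.
\end{proposition}

The point is that this bound does not depend on $m$.

\begin{proof}
Attach to each pair the least generation $k$ of an atom between its two points. The difference $Z$ satisfies $\lambda^k\ll Z\ll\lambda^k$ by \eqref{sum}, and each $k$ occurs at most $r$ times. If the bound fails, we can therefore select negligible differences $Z_0,\dots,Z_t$ whose generations satisfy $k_{j+1}\ge k_j+(t+1)L$.

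Let $\nabla$ be the vector of partial derivations of $K$ for a transcendence basis $\theta_1,\dots,\theta_t$. For $x\in C\cap K$ with address $\omega$, set
$$
\eta(x)=\nabla x-\sum_{k\ge0}\nabla(b_{\omega_k}\lambda^k)\in\R^t .
$$
Differentiating $x=\lambda\,g(x)+b_{\omega_0}$ shows that $\eta(x)=\lambda\,\eta(gx)$. If $Z_j=g^ax_i-g^{a'}x_{i'}$, then \eqref{sep} yields
\begin{equation}\label{grad}
\nabla Z_j=V_j+O(k_j\lambda^{k_j}),\qquad V_j=\lambda^{-a}\eta(x_i)-\lambda^{-a'}\eta(x_{i'}).
\end{equation}

A minor of the matrix $(V_0,\dots,V_t)$ is a finite sum of terms $c\lambda^{-e}$, with $c$ standard and $0\le e\le tL$. Group the terms whose exponents differ by a standard integer. We see that a non-zero minor has modulus $\gg1$ and $\ll\lambda^{-tL}$. Cramer's rule gives a non-trivial relation $\sum e_jV_j=0$ whose non-zero coefficients obey the same bounds. Let $l$ be the least index with $e_l\ne0$. Then $\sum e_jZ_j=(1+o(1))e_lZ_l$.

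Apply Lemma \ref{euler} with $L^*=\max(L,\log k_l)$ to the polynomials in $\lambda$ occurring in the $Z_j$. We have $v(Z_l)>0$, so $\chi=DZ_l/Z_l$ is a unit. For $j\ge l$, the number $DZ_j-\chi Z_j=Z_lD(Z_j/Z_l)$ has value greater than $v(Z_l)$. Hence
$$
v\Bigl(\sum e_jDZ_j\Bigr)=v(Z_l).
$$
On the other hand, $DZ_j=(D\theta_1,\dots,D\theta_t)\cdot\nabla Z_j$ and $v(D\theta_i)>0$. By \eqref{grad}, the coordinates of $\sum e_j\nabla Z_j$ have value at least $v(Z_l)$. Thus $v(\sum e_jDZ_j)>v(Z_l)$, a contradiction.
\end{proof}

\begin{lemma}\label{marker}
Let $(x_i)$ be an infinite sequence in $C\cap K$ such that the $g^kx_i$ are all distinct and differ from the $d_j$. For every scale $L$ there are an internal interval $J\subset f^L(I)$, all of whose return times exceed $L$, and a moderate $H$, such that, for infinitely many $i$, we have $g^{n_i}x_i\in J$ with some $n_i\le LH$.
\end{lemma}

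\begin{proof}
Suppose that, for $m$ indices $i$, some difference $g^Lx_i-g^{L+q}x_i$ with $1\le q\le L$ is negligible. By \eqref{sep}, each of the corresponding $4mL$ points $g^kx_i$, $k<4L$, is negligibly close to one of the $2mL$ points with $k<2L$. Proposition \ref{few}, at scale $4L$, gives $m\le2rt(t+1)$. Discard these indices.

For the others, Lemma \ref{count}(i) gives $\ord(g^Lx_i-g^{L+q}x_i)<LN^{c_0}$ for all $1\le q\le L$, with $c_0$ independent of $i$. So the prefix of length $LN^{c_0+1}$ of the address of $g^Lx_i$ has no period $\le L$. Lemma \ref{windows} provides, for each $i$, at least $L$ words among the at most $3nL$ itineraries of length $3L$. By (S3), one word $W$ serves for infinitely many $i$. Take $J=J_W$.
\end{proof}

\section{Sparse series}

Let $\F$ be the ultrapower of the field of complex Puiseux series in $z$, with its order $\ord$. Fix an integer $M\succ1$. The series with $-\ord\xi\preceq M$ form a valuation ring, whose maximal ideal consists of the \emph{negligible} series, those with $\ord\xi\succ M$. Let $\F_M$ be the residue field.

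The height $h(\xi)$ of an algebraic function is its number of poles divided by its degree $\deg\xi$ over ${}^*\CC(z)$. Liouville's inequality reads
\begin{equation}\label{liou}
|\ord\xi|\le h(\xi)\deg\xi\qquad(\xi\ne0).
\end{equation}
Let $\cK_M^-$ and $\cK_M$ be the fields of rational functions of height $\prec M$ and $\preceq M$, respectively. Let $\overline\cK_M$ be the field of algebraic functions of moderate degree and height $\preceq M$. By \eqref{liou}, all three embed in $\F_M$.

Let $\cK$ be $\cK_M$ or $\cK_M^-$. A \emph{moderate polynomial} over $\cK$ is a polynomial of moderate degree in finitely many variables, with coefficients in $\cK$. A \emph{relation} for a finite family $\xi$ in $\F_M$ is such a polynomial vanishing at $\xi$. The family is \emph{free} if it has no non-zero relation. Factoring a relation in one variable shows that an element is not free over $\cK_M$ exactly when it lies in $\overline\cK_M$.

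A \emph{$\cK$-derivation} is a map $D:\F_M\to\F_M$ such that $\sum\partial_iP(\xi)D\xi_i=0$ for every finite family $\xi$ and every relation $P$ for it. It is a derivation in the usual sense and vanishes on $\cK$. We write $d\xi$ for the linear form $D\mapsto D\xi$.

\begin{lemma}\label{diff}
{\rm (i)} If $(\xi_1,\dots,\xi_s)$ is free and $(\xi_1,\dots,\xi_{s+1})$ is not, then the latter has a relation $P$ with $\partial_{s+1}P(\xi)\ne0$.

{\rm (ii)} A finite family is free if and only if the $d\xi_i$ are linearly independent.
\end{lemma}

\begin{proof}
(i) Clear the denominators of a non-zero relation and factor it in ${}^*\CC[z,X]$. A moderate number of factors involve $X$, so one irreducible factor $P$ is still a relation. The resultant of $P$ and $\partial_{s+1}P$ with respect to $X_{s+1}$ is a non-zero moderate polynomial in $X_1,\dots,X_s$, and a combination of these two with moderate polynomials as coefficients. Hence $\partial_{s+1}P(\xi)\ne0$.

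(ii) One implication follows from (i). For the other, extend the family to a maximal set $\mathcal B$ whose finite subsets are free. Prescribe $D$ arbitrarily on $\mathcal B$, and define it elsewhere by implicit differentiation of relations chosen by (i). We must check that $D$ respects any relation $G(\xi_1,\dots,\xi_m)=0$. Adding variables, we may assume that $\xi_1,\dots,\xi_s\in\mathcal B$ and that the chosen relations for the other $\xi_i$ are $P_i(X_1,\dots,X_s,X_i)$. It suffices to show that the gradients at $\xi$ of $P_{s+1},\dots,P_m,G$ are linearly dependent. Suppose they are not.

Counting monomials and using Cramer's rule, we find a non-zero moderate polynomial $\Psi$ with
$$
\Psi(X_1,\dots,X_s,P_{s+1},\dots,P_m,G)=0
$$
identically. Let $\Psi_e$ be its homogeneous part of least degree $e$ in the last $m-s+1$ variables, and choose a constant vector $c$ with $\Psi_e(X_1,\dots,X_s,c)\ne0$. Choose a vector $w$ on which the gradients take the values $c$, and lift $\xi$ and $w$ to $\F$. Take $T\succ M$ such that $G(\xi)$ and the $P_i(\xi)$ have order at least $2T$. Evaluating the identity at $\xi+z^Tw$ and dividing by $z^{eT}$ gives $\Psi_e(\xi_1,\dots,\xi_s,c)=0$ in $\F_M$. This contradicts freeness.
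\end{proof}

Let $\ell=(\ell_1,\dots,\ell_\sigma)$ be a finite non-empty list of integers $\asymp M$. The moderate integers form a B\'ezout domain. The moderate vectors $a$ with $|a\cdot\ell|\prec M$ form a submodule of the module of all moderate vectors, and the quotient is finitely generated and torsion-free, hence free. So there is a basis $\epsilon_1,\dots,\epsilon_\sigma$ such that $\epsilon_{\rho+1},\dots,\epsilon_\sigma$ span this submodule, where $\rho\ge1$. We call it an \emph{adapted basis} and put $\mu_l=z^{\epsilon_l\cdot\ell}$ for $l\le\rho$. Each $z^{\ell_j}$ is a $\cK_M^-$-multiple of a moderate Laurent monomial in $\mu$. The orders of distinct such monomials differ by $\asymp M$. In particular $\mu$ is free over $\cK_M^-$.

A \emph{sparse series} is a series $\sum_{a\ge0}c_az^{a\cdot\ell}$ with $c_a\in{}^*\CC$. For a family $y$ of sparse series, let $\cS(y)\subset\F_M$ be the field of quotients of values at $(\mu,y)$ of moderate polynomials over $\cK_M^-$. By truncation, every non-zero $S\in\cS(y)$ has the form
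\begin{equation}\label{lead}
S=cz^e(1+\varepsilon),\qquad c\in\cK_M^-,\quad\ord\varepsilon\succeq M.
\end{equation}
Expanding a geometric series, we also see that, for each moderate $T$, it agrees up to order $MT$ with a moderate Laurent polynomial in $\mu$ over $\cK_M^-$.

\begin{lemma}\label{indep}
Let $y$ be a finite family of sparse series and $\alpha=(\alpha_1,\dots,\alpha_w)$ a family in $\overline\cK_M$. If $(\mu,y)$ and $(\mu,\alpha)$ are free over $\cK_M^-$, then so is $(\mu,y,\alpha)$.
\end{lemma}

\begin{proof}
Let $G$ be a non-zero relation, of total degree $d\ge1$ in $\alpha$. After a linear change of $\alpha$, the coefficient $G_0$ of $\alpha_w^d$ is non-zero. Multiplying by a monomial, we may write the coefficients of $G$ as polynomials in the $z^{\ell_j}$ and $y$. Put $H=N^{2\rho b}$ and $T=HN^b$, where $b$ is a large standard integer. Below, $c$ denotes standard constants independent of $b$.

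Division by $G$ gives, for $|p|\le H$,
$$
G_0^H\alpha^p=\sum_{|q|\le H,\ q_w<d}S_{pq}\,\alpha^q,
$$
where the $S_{pq}$ are polynomials in the coefficients of $G$. Truncate each $S_{pq}$ to the terms $z^{a\cdot\ell}$ with $|a|\le T$. The error has order at least $MT/N^c$, and the truncation $S'_{pq}$ is a Laurent polynomial in $\mu$ of degree at most $N^cT$.

We look for $P=\sum r_{ep}\mu^e\alpha^p$, with $e,p\ge0$, $|e|,|p|\le H$ and $r_{ep}\in\cK_M^-$, such that $\sum_{e,p}r_{ep}\mu^eS'_{pq}=0$ for every $q$. There are $\gg H^{\rho+w}$ unknowns and at most $N^cT^\rho H^{w-1}=N^cH^{\rho+w-1/2}$ equations. So Cramer's rule gives a non-zero solution. Then
$$
\ord P(\mu,\alpha)\ge MT/N^c-MHN^c .
$$
But $P(\mu,\alpha)$ is non-zero, of degree at most $N^c$ and height at most $MHN^c$. This contradicts \eqref{liou} when $b$ is large.
\end{proof}

The last lemma adapts the Wronskian method of Brownawell and Masser \cite{BM}, as used by Zannier \cite{Za} for lacunary polynomials.

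\begin{lemma}\label{wronsk}
Let $\mathcal E$ be generated over ${}^*\CC(z)$ by finitely many algebraic functions of moderate degree and height $\prec M$. Let $\beta\in\mathcal E$ have height $\preceq M$ and be integral over ${}^*\CC[z^{\pm1}]$. Suppose that, for each moderate $T$, it agrees up to order $MT$ with a sum of a moderate number of terms $cz^e$, where $c\in\mathcal E$ and $h(c)\prec M$. Then $\beta$ is a ${}^*\CC$-linear combination of the terms of one of these sums.
\end{lemma}

\begin{proof}
There is a polynomial $\Delta$ of degree $\prec M$ vanishing at $0$ and at all finite branch points of $\mathcal E$. Let $c_1z^{e_1},\dots,c_mz^{e_m}$ be a basis of the span of the terms for a given $T$. Divide the Wronskian of these functions and an unknown function by $z^{e_1+\dots+e_m}$. This gives an operator
$$
\mathcal L=\sum_{j=0}^mq_j\Delta^j(d/dz)^j,\qquad q_j\in\mathcal E,\quad h(q_j)\prec M,
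$$
whose kernel is that span. Since $\Delta(0)=0$, we have $\ord\mathcal L\beta\ge MT-M$.

The functions $\Delta^j\beta^{(j)}$ have poles only above $0$ and $\infty$. Above $0$ these are no worse than the poles of $\beta$, and above $\infty$ they are no worse than those of $\Delta^m\beta$. Hence $h(\mathcal L\beta)\le h(\beta)+M$. For a large moderate $T$, \eqref{liou} forces $\mathcal L\beta=0$.
\end{proof}

Given finitely many derivations of a field, the \emph{$q$-jet} of an element is the list of its images under all compositions of at most $q$ of them. We shall use the classical Wronskian criterion: if at most $q+1$ elements have linearly dependent $q$-jets, then they are linearly dependent over the field of constants.

\section{Proof of Theorem 2}

Suppose that a field $K$ of finite transcendence degree $t$ meets infinitely many orbits. We may assume that it contains $\lambda$, the $b_j$ and the $\gamma_\nu$. Only finitely many orbits contain a cycle or some $d_j$, so there is a sequence $(x_i)$ as in Lemma \ref{marker}. We shall pass to infinite subsequences without changing notation. Fix a scale $L$ given by Lemma \ref{count}(ii).

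We first replace the masses $\gamma_\nu\lambda^k$ in \eqref{sum} by monomials in $z$. A \emph{weight} is an internal function $w$ on $I$, constant on each interval of a finite partition refining $(I_j)$, whose values are monomials $cz^e$ with $c\in{}^*\CC^\times$. Given also monomials $w_1,\dots,w_r$, give the atom $f^k(o_\nu)$ the mass
$$
w_\nu\,w(o_\nu)\cdots w(f^{k-1}(o_\nu))=c_{\nu,k}\,z^{\tau_\nu(k)},
$$
and let $\Phi(x)$ be the total mass of the atoms to the left of $x$. By injectivity of $f$, on the $j$-th interval of the partition we have
\begin{equation}\label{func}
\Phi(f(x))=w(x)\Phi(x)+B_j\qquad(1\le j<q)
\end{equation}
for some series $B_1,\dots,B_{q-1}$. Put $X_i=\Phi(x_i)$, and let $\cX$ be the family of all the $B_j$ and $X_i$.

\begin{lemma}\label{deform}
After passing to a subsequence, the weights can be chosen as follows.

{\rm (i)} The order of a product of $k$ consecutive weights along an orbit, with or without a factor $w_\nu$, differs from $k$ by at most $(k+L)/4$. Each $\tau_\nu$ takes any value at most twice, and $\operatorname{Re}c_{\nu,k}>0$ for $k\le L^2$.

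{\rm (ii)} In $\F_L$, and over $\cK_L$, the forms $dX$, $X\in\cX$, have finite rank.
\end{lemma}

\begin{proof}
Take $J$, $H$ and $p_i=g^{n_i}x_i$ from Lemma \ref{marker}, with $H\ge\log L$ a power of $N$. Let $u_1,\dots,u_\sigma$ be the following numbers: $\lambda^{\ell_j}$ for each first return time $\ell_j$ to $J$, and $\gamma_\nu\lambda^{\ell_j}$ for each $\nu$ such that the orbit of $o_\nu$ enters $J$, first at time $\ell_j$. The list is finite by Lemma \ref{words}(ii), and all $\ell_j\ge L$. By \eqref{sum},
$$
p_i-p_0=Y_i(u),
$$
where $Y_i(U_1,\dots,U_\sigma)$ is a power series with coefficients $0,\pm1$, having one monomial for each atom between $p_0$ and $p_i$.

\smallskip
\emph{An auxiliary polynomial.} Let $c_0$ be given by Lemma \ref{count}(i) for $\cR(L,H^2)$. Put $T=H^{c_0+1}$ and $s=\sigma(c_0+1)+1$, and let $Y$ consist of any $s$ of the $Y_i$. We ask for a non-zero integer polynomial $P$, of degree less than $H$ in each variable, such that $P(Y)=\sum r_aU^a$ has no term of degree less than $T$. There are $H^s$ unknowns and at most $H^{s-1}$ equations, with coefficients at most $(T+1)^{\sigma sH}$ in modulus. Siegel's lemma gives a solution of moderate length. Cauchy's inequality yields $|r_a|\le e^{O(H)}2^{|a|}$, whence $\ord P(Y(u))\ge LT/2$. As $P(Y(u))\in\cR(L,H^2)$, this number is negligible at scale $L$.

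\smallskip
\emph{Its coefficients.} Setting $U_j=0$ when $\ell_j\succ L$ changes $P(Y(u))$ negligibly, so we ignore these variables for the moment. Take an adapted basis for the other $\ell_j$. Let $u'$ be the list of the $u^{\epsilon_l}$ for $l\le\rho$, and $\kappa$ the list of the $u^{\epsilon_l}$ for $l>\rho$. Collect the terms $r_au^a$ with $a$ moderate in the form $\sum_eP_e(\kappa)u'^e$. For each $e$ the exponents $a$ involved have a common moderate bound, so $P_e$ is an integer Laurent polynomial of moderate degree and logarithmic length.

The value of any such polynomial at $\kappa$ lies in $\cR(L_0)$ for some scale $L_0\prec L$. By the choice of $L$, it is either negligible or satisfies $|\ord|\prec L$. The orders of the $u'^e$ differ pairwise by $\asymp L$. So in a truncation of $P(Y(u))$ of moderate degree, the largest non-negligible term, if there is one, dominates the sum of all the others. Taking this degree large, we conclude that every $P_e(\kappa)$ is negligible.

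\smallskip
\emph{A specialization.} Consider integer polynomials of moderate degree and logarithmic length. We claim that all those which are negligible at $\kappa$ vanish at a single point $\kappa'$ negligibly close to $\kappa$. Choose a maximal sublist $\kappa^0$ of $\kappa$ at which no such non-zero polynomial is negligible. For each other coordinate, some $Q_l(\kappa^0,\kappa_l)$ with $Q_l\ne0$ is negligible. Its leading coefficient in the last variable is not, so $\kappa_l$ is negligibly close to a root $\kappa'_l$ of $Q_l(\kappa^0,\cdot)$. These roots and $\kappa^0$ make up $\kappa'$.

If $G(\kappa)$ is negligible, so is $G(\kappa')$. Taking successive resultants of $X-G$ with the $Q_l$, we get a non-zero polynomial $Q$ of the same kind with $Q(\kappa^0,G(\kappa'))=0$. If $G(\kappa')\ne0$, the lowest non-zero coefficient of $Q$ would be negligible at $\kappa^0$. This proves the claim. Thus $P_e(\kappa')=0$ for all $e$ and all choices of $Y$.

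\smallskip
\emph{The weights.} In the expression of $u_j$ as a monomial in $(u',\kappa)$, replace $u'_l$ by $z^{\epsilon_l\cdot\ell}$ and $\kappa$ by $\kappa'$. We obtain $\tilde u_j=c_jz^{\ell'_j}$, with $|\ell'_j-\ell_j|\prec L$ and $|\arg c_j|\le e^{-L}$. For $\ell_j\succ L$, put $\tilde u_j=z^{\ell_j}$. Then $P(Y(\tilde u))=0$ in $\F_L$.

Let $w=\tilde u_jz^{1-\ell_j}$ at the points of $J$ with return time $\ell_j$, and $w=z$ elsewhere. Let $w_\nu=\tilde u_jz^{-\ell_j}$ if $u_j$ is attached to $\nu$, and $w_\nu=1$ if there is no such $j$. Along an orbit, $\ord w$ differs from $1$ only at times more than $L$ apart, and then by an amount $\prec L$. This gives (i).

Moreover $\Phi(p_i)-\Phi(p_0)=Y_i(\tilde u)$, so no $s$ of these series are free. Assertion (ii) follows from \eqref{func} and Lemma \ref{diff}.
\end{proof}

Call a scale $M$ \emph{admissible} if $L\le M\prec L^2$. For such an $M$, apply Lemma \ref{marker} again, pass to the resulting subsequence, and put $y_i=\Phi(g^{n_i}x_i)-\Phi(g^{n_0}x_0)$. By Lemma \ref{words}(ii) for the refined partition and Lemma \ref{deform}(i), the $y_i$ are power series in finitely many monomials of order at least $M/2$. Dropping the negligible monomials, we see that in $\F_M$ they are sparse series for a common list $\ell$. By \eqref{func},
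\begin{equation}\label{y}
y_i=A_iX_i+\sum_{j=0}^{q-1}A_{ij}B_j,
\end{equation}
where $B_0=X_0$, the $A_i,A_{ij}$ lie in $\cK_M$, and $A_i$ is a monomial. We call the $y_i$ the \emph{sparse series at scale $M$}.

\begin{lemma}\label{lin1}
For some admissible $M$ and some subsequence, $\cX$ spans a finite-dimensional $\overline\cK_M$-subspace of $\F_M$.
\end{lemma}

\begin{proof}
Choose an admissible $M_0$ at which the rank of the $dX$, $X\in\cX$, over $\cK_{M_0}$ is minimal. It is finite by Lemma \ref{deform}. Let $\xi=(\xi_1,\dots,\xi_e)$ be a maximal free subfamily of $\cX$, with dual derivations $D_1,\dots,D_e$. For each other $X\in\cX$, choose a relation $P_X(\xi,X)$ as in Lemma \ref{diff}(i). Implicit differentiation expresses the $q$-jet of $X$ as a rational function of $(\xi,X)$. Evaluating this expression in $\F$ gives a vector of series $\jet X$.

By (S2), there is an admissible $M\succ M_0$ at which the following series are still negligible: all the $P_X(\xi,X)$, and all minors of the vectors $\jet X$ which are negligible at scale $M_0$. By minimality, $\xi$ is free over $\cK_{M'}$ at every scale $M'$ in $[M_0,M]$. At all these scales the $\jet X$ are therefore the jets for the derivations dual to $\xi$, and their minors vanish or not independently of $M'$.

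Take the sparse series $y_i$ at scale $M$, and work first over $\cK_M^-$. Since $\cK_{M_0}\subset\cK_M^-$, \eqref{y} shows that $dy_i$ is a combination of the $d\xi_l$, $dA_i$ and $dA_{ij}$. By Lemma \ref{indep}, the $dy_i$ have rank at most $e$ modulo the $d\mu_l$. Let $(\mu,y_1,\dots,y_{e'})$ be a maximal free subfamily, after renumbering, and let $\partial_1,\dots,\partial_{e'}$ be derivations vanishing on $\mu$ and dual to $y_1,\dots,y_{e'}$. They preserve $\cS(y)$ by Lemma \ref{diff}(i).

Every $\cK_M$-derivation $D$ coincides with $\sum_l(Dy_l)\partial_l$ on $\cS(y)$. Hence the $q$-jet of $y_i$ for the $D_l$ is the image of its $q$-jet for the $\partial_l$ under a linear map independent of $i$. The latter jets have entries in $\cS(y)$. Let $s$ exceed their length. Then the $D$-jets of any $s$ of the $y_i$ satisfy a non-trivial linear relation with coefficients $S_i\in\cS(y)$.

Let $\Omega$ be the exterior product of a maximal independent subfamily of $\jet B_0,\dots,\jet B_{q-1}$. By \eqref{y},
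$$
\sum_iS_iA_i\;\jet X_i\wedge\Omega=0\quad\text{in }\F_M .
$$
Divide by a coefficient $S_iA_i$ of least order. By \eqref{lead}, each coefficient becomes $c_i+\varepsilon_i$, where $c_i\in\cK_M^-$, $\ord\varepsilon_i\succeq M$, and some $c_i$ equals $1$. There are countably many such relations, so (S2) gives a scale $M'$, with $M_0\le M'\prec M$, which exceeds the heights of all the $c_i$. At that scale the $\varepsilon_i$ are negligible, and
$$
\jet\Bigl(\sum_ic_iX_i\Bigr)\wedge\Omega=0\quad\text{in }\F_{M'} .
$$

Apply the Wronskian criterion in the field of elements of $\F_{M'}$ whose differential is spanned by the $d\xi_l$. This field is stable under the $D_l$, and its constants form $\overline\cK_{M'}$. We find that any $s$ of the $X_i$ are linearly dependent over $\overline\cK_{M'}$ modulo $B_0,\dots,B_{q-1}$.
\end{proof}

\begin{lemma}\label{lin2}
For some admissible $M$ and some subsequence, $\cX$ spans a finite-dimensional $\cK_M$-subspace of $\F_M$.
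\end{lemma}

\begin{proof}
Keep the subsequence of Lemma \ref{lin1}, and choose an admissible $M_0$ at which the dimension over $\overline\cK_{M_0}$ is minimal. Express all members of $\cX$ in a basis extracted from $\cX$. By (S2), these expressions remain valid in $\F_M$ for some admissible $M\succ M_0$. By minimality, the basis remains independent over $\overline\cK_M$.

Take the sparse series at scale $M$, and let $\sum\beta_iy_i=0$ be a linear relation over $\overline\cK_M$ with minimal support and with one coefficient equal to $1$. In view of \eqref{y}, it suffices to prove that all $\beta_i$ lie in $\cK_M$. The coordinates of the $y_i$ in our basis lie in the field generated by $\cK_M$ and $\overline\cK_{M_0}$. So the $\beta_i$ lie in a field $\mathcal E$ as in Lemma \ref{wronsk}.

Define the $\partial_l$ as in the previous proof, for the finite family $y$ occurring in the relation. By Lemma \ref{indep}, they can be chosen to vanish on the $\beta_i$. The jets of all orders of the $y_i$ are then linearly dependent, so the $y_i$ are dependent over the constants of $\cS(y)$. For such a constant $\beta$, the family $(\mu,\beta)$ is not free over $\cK_M^-$, and in particular $\beta\in\overline\cK_M$. Our relation is unique up to a factor, so each $\beta_i$ is such a constant.

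A relation for $(\mu,\beta_i)$ holds exactly in $\F$, by \eqref{liou}. Clear its denominators and let $a\in\cK_M\cap\cS(y)$ be its leading coefficient. Then $a\beta_i$ is integral over ${}^*\CC[z^{\pm1}]$ and belongs to $\cS(y)$. Lemma \ref{wronsk} shows that it is a linear combination of terms $cz^e$ with $c\in\cK_M^-$. Thus $\beta_i$ is rational.
\end{proof}

We can now finish the proof of Theorem 2. Let $e$ be the dimension in Lemma \ref{lin2}, and let $m$ be any standard integer. Express $X_1,\dots,X_m$ and the $B_j$ in a basis, with a common denominator $\Delta$. Choose a scale $R\ge M$, with $R\asymp M$, which bounds the degrees of all the polynomials involved. Let $p<p'$ run through the consecutive pairs among the points $g^kx_i$, where $1\le i\le m$ and $k<R$.

By \eqref{func}, each $\Delta\cdot(\Phi(p')-\Phi(p))$ is, up to a negligible series, a combination of the basis with Laurent polynomials having exponents in $[-3R,3R]$. These combinations form a ${}^*\CC$-vector space of dimension at most $7eR$. So their orders take at most $7eR$ finite values.

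By Proposition \ref{few}, the $mR-1-rt(t+1)R$ largest differences $p'-p$ are not negligible at scale $M$. Each of these intervals $(p,p')$ contains an atom of generation $\preceq M$. By Lemma \ref{deform}(i), no cancellation occurs among its atoms of least order. So the order of $\Phi(p')-\Phi(p)$ is $\preceq M$ and equals $\tau_\nu(k)$ for one of its atoms. A given order arises from at most $2r$ intervals. Therefore
$$
mR-1-rt(t+1)R\le14\,reR,
$$
which is false for large $m$. Theorem 2 is proved.

\section{Proof of Theorem 1}

Let $\A$ be the field of real algebraic numbers. By Theorem 2, it remains to show that a single orbit has finitely many elements in $\A$.

\begin{lemma}\label{segment}
Let $p_0,\dots,p_k\in I$ satisfy $p_{l+1}=f(p_l)$, with $p_0,p_k\in\A$. If $\lambda$ is transcendental, the number of distinct $p_l$ is bounded in terms of $f$. If $\lambda$ is algebraic, the same holds for the number of their classes modulo $\A$.
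\end{lemma}

\begin{proof}
Let $\lambda$ be transcendental. Take a basis, containing $1$, of the $\A(\lambda)$-space spanned by $1$ and the $b_j$. Choose a non-zero $\Delta\in\A[\lambda]$ and $d$ such that $\Delta$ and the coordinates of the $\Delta b_j$ are polynomials of degree at most $d$. Starting from $p_0$, we see that the coordinates of $\Delta p_l$ are polynomials. Starting from $p_k$, we see that they have degree at most $d$. For $l>d$, they are determined modulo $\lambda^{d+1}$, hence completely, by the last $d+1$ branches used.

Let $\lambda$ be algebraic, and let $\varphi:\R/\A\to\A$ be linear. Finitely many such forms separate the span of the $b_j$, so it is enough to bound the number $R$ of values $\varphi(p_l)$. Each value can be reached from $0$, and can be led back to $0$, by at most $R$ maps $u\mapsto\lambda u+\varphi(b_j)$. It is thus a sum of at most $R$ terms $\varphi(b_j)\lambda^i$, and also a sum of at most $R$ terms $-\varphi(b_j)\lambda^{-i}$, with $i\ge0$. Using the better expression at each place, we bound its logarithmic height by $\log R+O(1)$.

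By Liouville's inequality, distinct values differ by at least $(2R)^{-c}$. But for $l\ge T$, the number $\varphi(p_l)$ is determined up to $O(\lambda^T)$ by one of at most $nT$ itineraries. Taking $T$ a large multiple of $\log2R$ gives $R\ll\log2R$.
\end{proof}

\begin{proposition}\label{alg}
Let $\lambda$ be algebraic, and let $x\in C$ be such that the $g^lx$, $l\ge0$, are distinct. Then they lie in infinitely many classes modulo $\A$.
\end{proposition}

\begin{proof}
Let $\Bbbk$ be either a real number field containing $\lambda$, or a finite extension of $\CC(z)$ inside the Puiseux series. By a \emph{system over $\Bbbk$} we mean an infinite backward itinerary $\omega$ for a map as in Lemma \ref{words}, together with elements of $\Bbbk$ satisfying
$$
q_l=u_{\omega_l}q_{l+1}+c_{\omega_l}\qquad(l\ge0),
$$
subject to three conditions. The $u_j$ equal $\lambda$ in the first case, and are monomials in $z$ of positive integral degree in the second. The $\ord q_l$ are bounded below. For some $T_0$, we have $q_l\ne q_{l'}$ whenever the same factor of length $T_0$ occurs at positions $l\ne l'$.

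Suppose that the proposition fails. We may assume that the $g^lx$ avoid the $d_j$. Let $\psi:\R\to\A$ be an $\A$-linear projection, and put $q_l=\psi(g^lx)$. The numbers $g^lx-q_l$ satisfy a contracting recurrence of the above type and take finitely many values. So they are determined by the first $T_0$ letters of the address of $g^lx$, for some $T_0$. We thus have a system over a number field. We shall derive from it a system over a function field, and show that the latter cannot exist.

In this proof we use Section 4 with $N=2$; nothing there requires $N$ to be infinite. Moderate now means bounded, $\preceq$ and $\prec$ mean $O$ and $o$, and free means algebraically independent. Lemma \ref{indep} then also holds in the number field case, with $z$, $\F$ and ${}^*\CC(z)$ replaced by $\lambda$, ${}^*\CC$ and ${}^*\Bbbk$, with the logarithmic Weil height, and for sparse series with bounded integer coefficients. Indeed, the polynomials in its proof are now finite sums, for which $\ord$ is ultrametric up to $O(1)$, and \eqref{liou} holds up to a constant factor.

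\smallskip
\emph{Inducing.} Take a system of either kind and an infinite integer $M$. The height of $q_l$ is $O(l+1)$. If a factor of length $T\ge T_0$ occurs at positions $l<l'$, Liouville's inequality for $q_l-q_{l'}$ gives $T=O(l')$. So, for each standard $i\ge1$, some factor of length $O(M)$ starting at position $iM$ has no period $\le M$. By Lemma \ref{windows} and (S3), a word $W$ of length $3M$ with no period $\le M$ has infinitely many occurrences at positions $O(M)$.

Let $l_0<l_1<\cdots$, indexed by the standard integers, be its first occurrences. By Lemma \ref{words}(ii), the factors between them form a word $\omega'$ over a finite alphabet, which is a backward itinerary for the first return map to $J_W$. The elements $q'_i=q_{l_i}-q_{l_0}$ are distinct and satisfy
\begin{equation}\label{rec}
q'_0=0,\qquad q'_i=u'_{\omega'_i}q'_{i+1}+c'_{\omega'_i},
\end{equation}
where the $u'_j$ are monomials of order $\asymp M$ and the $c'_j$ have height $O(M)$. Hence, in $\F_M$,
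\begin{equation}\label{rel}
\sum_jc'_jF_j=0,\qquad F_j=\sum_{i:\ \omega'_i=j}u'_{\omega'_0}\cdots u'_{\omega'_{i-1}} .
\end{equation}
The $F_j$ are sparse series. Let $\mu$ be the associated monomials.

\smallskip
\emph{The number field case.} Let $\alpha$ be a transcendence basis of $E=\cK_M^-(\mu,c')$ over $\cK_M^-(\mu)$. Let $\mathcal N(X)$ be the norm of $\sum c'_jX_j$ down to $\cK_M^-(\mu,\alpha)$, with denominators cleared. Then $\mathcal N(F)=0$. By Lemma \ref{indep} this holds identically in $\alpha$. Since the orders of distinct monomials in $\mu$ differ by $\asymp M$, it is an identity of formal series in $\mu$.

The field $\cK_M^-(\alpha)$ has at most the cardinality of the continuum. Embed it in $\CC$ so that $\CC$ has infinite transcendence degree over the image. Send $\mu_l$ to $\theta_lz^{e_l}$, where the $\theta_l\in\CC$ are algebraically independent over that image. Choose the standard integers $e_l$ nearly proportional to the $\ord\mu_l$, so that each $u'_j$ acquires a positive degree. This embeds $\cK_M^-(\mu,\alpha)$ in $\CC(z)$, and $\mathcal N(F)=0$ becomes an identity in $\CC((z))$.

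So \eqref{rel} holds for some extension of this embedding to $E$, with values in the Puiseux series. The images of the $q'_i$ are distinct. By \eqref{rec} and \eqref{rel}, their orders are bounded below. They form a system over a function field.

\smallskip
\emph{The function field case.} Let $\mathcal V$ be the space of linear relations between the $F_j$ over ${}^*\Bbbk\cap\overline\cK_M$. It contains $c'$. The entries of its reduced echelon basis are algebraic over $\cK_M^-(\mu)$. Otherwise, Lemma \ref{indep} would give a derivation vanishing on $\mu$ and the $F_j$, but not on all these entries, and preserving the field they generate over $\cK_M^-(\mu)$. It would turn a basis vector into a non-zero relation with zero pivot coordinates.

The standard part of $\ord/M$ is a real valuation of $\F_M$, with residue characteristic zero. Every finite extension of the completion of $\cK_M^-(\mu)$ therefore lies in the completion of some $\cK'(\mu^{1/d})$, with $\cK'$ finite over $\cK_M^-$. The ring $\mathcal A=\cK'[\mu^{\pm1/d}]$ is dense in the latter. Multiply the basis vectors by elements of $\cK_M^-[\mu]$ to make their entries integral over ${}^*\CC[z^{\pm1}]$. Lemma \ref{wronsk}, with $\mathcal E$ generated by ${}^*\Bbbk$, $\cK'$ and $z^{1/d}$, shows that these entries lie in $\mathcal A$ for suitable $\cK'$ and $d$.

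For such a basis vector $v$, let $q'_i(v)\in\mathcal A$ solve \eqref{rec} with $v$ in place of $c'$. By the recurrence, all monomials of $q'_i(v)$ have order at most $cM$, with $c$ independent of $i$. Since $v\in\mathcal V$, we also have
$$
q'_i(v)=\sum_{l\ge i}v_{\omega'_l}\,u'_{\omega'_i}\cdots u'_{\omega'_{l-1}} .
$$
So $q'_i(v)=q'_{i'}(v)$ whenever a sufficiently long factor of $\omega'$ occurs at both $i$ and $i'$. Such positions $i\ne i'$ exist. By linearity $q'_i=q'_{i'}$, a contradiction.
\end{proof}

Suppose now that some orbit contains infinitely many algebraic numbers. Under $g$, each $d_j$ has at most two preimages and every other point has at most one. Removing the $d_j$ thus splits the orbit into finitely many chains. So there is a sequence $p_0,p_1,\dots$ of distinct points of $C$, avoiding the $d_j$, such that $p_0$ and infinitely many other terms are algebraic, and either $p_{k+1}=g(p_k)$ for all $k$, or $p_{k+1}=f(p_k)$ for all $k$. By Lemma \ref{segment}, $\lambda$ is algebraic and the $p_k$ lie in finitely many classes modulo $\A$. Proposition \ref{alg} excludes the first alternative, so $p_k=f^k(p_0)$.

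We claim that $p_0$ is a limit point of $(p_k)$. By Lemma \ref{gaps}, the forward orbit of some $o_\nu$ accumulates at $p_0$, say from the right. Its points in $J=(p_0,p_0+\varepsilon)$ all return to $J$. By Lemma \ref{words}(ii), there is $\ell\ge1$ such that $f^\ell(y)\in J$ for points $y$ arbitrarily close to $p_0$. As $f^\ell$ is continuous at $p_0$, we get $|p_\ell-p_0|\le\varepsilon$, and the claim follows. By continuity, every $p_l$ and every $g^lp_0$ is a limit point of $(p_k)$.

Put $\varphi=\mathrm{id}-\psi$, with $\psi$ as above, and let $V$ be the finite set of the $\varphi(p_k)$. The function $\pi(x)=\sum\varphi(b_{\omega_k})\lambda^k$, where $\omega$ is the address of $x$, is continuous on $C$. For some real $\eta$ we have
$$
\varphi(p_k)-\pi(p_k)=\lambda^k\eta,\qquad\varphi(g^lp_0)-\pi(g^lp_0)=\lambda^{-l}\eta .
$$
Thus $\pi$ takes its values in $V$ at all limit points of $(p_k)$. In particular $\lambda^k\eta\in V-V$ for all $k$, so $\eta=0$ and $\varphi(g^lp_0)\in V$ for all $l$. By Proposition \ref{alg}, some $p=g^lp_0$ is periodic under $g$, say of period $q$.

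Choose $p_k\ne p$ so close to $p$ that their addresses share the first $q$ letters. On the open interval between $p$ and $g^qp_k$, which contains $p_k$, the map $f^q$ is the affine contraction with centre $p$. Hence $(p_k)$ converges to the cycle of $p$. This is absurd, since it has infinitely many limit points. The proof of Theorem 1 is complete.

\begin{thebibliography}{99}

\bibitem{ADH} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, Princeton, 2017.

\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 427--434.

\bibitem{BKLN} Y. Bugeaud, D. H. Kim, M. Laurent and A. Nogueira, \emph{On the Diophantine nature of the elements of Cantor sets arising in the dynamics of contracted rotations}, arXiv:2001.00380.

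\bibitem{BL} Y. Bugeaud and M. Laurent, \emph{Transcendence and continued fraction expansion of values of Hecke--Mahler series}, Acta Arith. 209 (2023), 59--90.

\bibitem{CGM} E. Catsigeras, P. Guiraud and A. Meyroneinc, \emph{Complexity of injective piecewise contracting interval maps}, arXiv:1702.03599.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{Go} R. Goldblatt, \emph{Lectures on the Hyperreals}, Grad. Texts in Math. 188, Springer, 1998.

\bibitem{GHMN} P. Guiraud, M. Hern\'andez, A. Meyroneinc and A. Nogueira, \emph{Rotation number and dynamics of 3-interval piecewise $\lambda$-affine contractions}, arXiv:2501.16263.

\bibitem{KLOSW} P. Kebis, F. Luca, J. Ouaknine, A. Scoones and J. Worrell, \emph{Transcendence for Pisot morphic words over an algebraic base}, arXiv:2405.05279.

\bibitem{LN} M. Laurent and A. Nogueira, \emph{Rotation number of interval contracted rotations}, arXiv:1704.05130.

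\bibitem{LvdP} J. H. Loxton and A. J. van der Poorten, \emph{Arithmetic properties of certain functions in several variables III}, Bull. Austral. Math. Soc. 16 (1977), 15--47.

\bibitem{LOW} F. Luca, J. Ouaknine and J. Worrell, \emph{Transcendence of Sturmian numbers over an algebraic base}, arXiv:2308.13657.

\bibitem{Ma64} K. Mahler, \emph{An inequality for the discriminant of a polynomial}, Michigan Math. J. 11 (1964), 257--262.

\bibitem{Ma84} K. Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. 29 (1984), 101--108.

\bibitem{Ng} Q.-K. Nguyen, \emph{Transcendence and measures via the refined Diophantine exponent}, arXiv:2605.30606.

\bibitem{NP} A. Nogueira and B. Pires, \emph{Dynamics of piecewise contractions of the interval}, Ergodic Theory Dynam. Systems 35 (2015), 2198--2215.

\bibitem{Ph} P. Philippon, \emph{Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ. Math. IH\'ES 64 (1986), 5--52.

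\bibitem{Ra} M. Raynaud, \emph{Anneaux locaux hens\'eliens}, Lecture Notes in Math. 169, Springer, 1970.

\bibitem{SS} J. Seo and W. Steiner, \emph{Transcendence of dendric beta-expansions with pure discrete spectrum}, arXiv:2610.00856.

\bibitem{Za} U. Zannier, \emph{On composite lacunary polynomials and the proof of a conjecture of Schinzel}, Invent. Math. 174 (2008), 127--138.

\end{thebibliography}

\end{document}
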